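\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathrm{X}}
\newcommand{\XD}{\widehat{\mathrm{X}}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
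\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\qdet}{qdet}
\DeclareMathOperator{\End}{End}
\allowdisplaybreaks[4]

\begin{document}
\title{Drinfeld Generators and Relations for the Periplectic Super-Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find a Drinfeld presentation of Nazarov's periplectic super-Yangian $\Y(\p_n)$, and of its extended version, for every $n$. For $n\geqslant2$ the currents attached to the nodes of the Dynkin diagram do not generate the algebra, and one further odd element has to be adjoined. The two odd currents depend only on the square of the spectral parameter, and the Serre relations involving odd generators are needed only in the lowest modes. As applications, we obtain a triangular decomposition and embeddings between extended Yangians of different ranks.
\bigskip

\noindent\textit{MSC(2020):} 17B37, 17B65, 16T20.
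\bigskip

\noindent\textit{Keywords:} Super-Yangian; Periplectic Superalgebra; Drinfeld Presentation; Gauss Decomposition; Serre Relations.
\end{abstract}

\section{Introduction}

A Yangian can be described by an $R$-matrix or by currents attached to the nodes of a Dynkin diagram. The first description displays the Hopf structure. The second, due to Drinfeld \cite{D88}, is the one in which highest weights, shifted Yangians and shuffle algebras are usually formulated. One passes from the first to the second by the Gauss decomposition of the generator matrix. This was carried out by Brundan and Kleshchev in type $A$ \cite{BK05}, and by Jing, Liu and Molev in types $B$, $C$ and $D$ \cite{JLM18}. The method has since been extended to twisted Yangians and their super analogues; see \cite{LWZ23,Lu26}.
\medskip

Classical Lie superalgebras come in four infinite series: general linear, orthosymplectic, queer and periplectic. Drinfeld presentations are known for the Yangians of the first three. The general linear case is due to Gow \cite{G07}. The orthosymplectic case is due to Molev \cite{M21}, Molev and Ragoucy \cite{MR23}, and Frassek and Tsymbaliuk \cite{FT23}. In the queer case, after earlier work of Stukopin \cite{S07}, Chang and Wang \cite{CW25} obtained a presentation from a Gauss decomposition into $2\times2$ blocks.
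\medskip

The Yangian $\Y(\p_n)$ of the periplectic Lie superalgebra was introduced by Nazarov in 1992 \cite{N92} and studied in detail in \cite{N24}. It is a central quotient of an extended Yangian $\X(\p_n)$, which is defined by an $R$-matrix that is not a function of the difference of the spectral parameters. To our knowledge, no current presentation of either algebra was known. We give one in Theorem~\ref{thm:main}, and so complete the list for the four series.
\medskip

The answer does not have the usual shape, and the reason is visible in $\p_n$. As a $\gl_n$-module, its odd part is the sum of an exterior square and a dual symmetric square. Gauss decomposition attaches two odd currents, of weights $\pm2\varepsilon_n$, to the last node. Only one of these weights is a root of $\p_n$, so one current has no mode of degree zero, and the exterior square is missed. We prove that the currents generate a proper subalgebra (Proposition~\ref{prop:needed}), and that a single element $y$ of weight $\varepsilon_{n-1}+\varepsilon_n$ fills the gap. Accordingly, the positive and negative generators satisfy different Serre relations.
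\medskip

Our computations use a Gauss decomposition with two diagonal blocks of size $n$. Block decompositions go back to the parabolic presentations of \cite{BK05}, and a block form of the RTT relation is also used in \cite{CW25}. In the periplectic case the block relations contain an operator of rank one. Inverting the factor in which it occurs, and shifting the spectral parameter by $n/2$, gives commutation formulas that do not depend on $n$ (Proposition~\ref{prop:conj}). To show that our relations are complete, we pass to the associated graded algebra as in \cite{BK05} and study its odd part as a module over $\gl_n[\xi]$. The weight argument in this step is of a kind familiar from Weyl modules \cite{CP01}. The idea of imposing Serre relations only in the lowest modes goes back to Levendorskii \cite{L93}.
\medskip

Section~\ref{se:def} recalls the definitions and determines the associated graded algebra of $\X(\p_n)$. The Drinfeld generators are constructed in Section~\ref{se:gauss}, and their commutation relations are computed in Section~\ref{se:rel}. Section~\ref{se:serre} deals with the Serre relations. The main theorem is proved in Section~\ref{se:main}, and the triangular decomposition in Section~\ref{se:tri}.
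\medskip

{\bf Notations and terminologies:}
The ground field is $\CC$, and $[\ ,\ ]$ is the supercommutator. The letters $a,b,c,d,p$ run over $1,\ldots,n$. Except in Remark~\ref{rem:one}, we assume $n\geqslant2$ and write
$$m=n-1.$$
For a series $\phi(u)$ we put $\partial\phi=(\phi(u)-\phi(v))/(u-v)$. Denominators $u\pm v+\mathrm{const}$ are expanded in powers of $u^{-1}$. Once they are cleared, our identities involve only polynomials in $u,v$ and power series in $u^{-1},v^{-1}$, so that we may substitute $v=\pm u+\mathrm{const}$. The \emph{symbol} of an element with an assigned filtration degree is its image in that degree of the associated graded algebra.

\section{The Periplectic Super-Yangian}\label{se:def}

Let $I=\{\pm1,\ldots,\pm n\}$, with $|i|=0$ for $i>0$ and $|i|=1$ for $i<0$. Let $V=\CC^{n|n}$ have basis $v_i$ $(i\in I)$, and denote matrix units by $\sE_{ij}$. The Lie superalgebra $\p_n$ consists of the operators preserving the odd form $\langle v_i,v_j\rangle=\delta_{i,-j}$. Define operators on $V\otimes V$ by
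$$\mathsf P(v_i\otimes v_j)=(-1)^{|i||j|}v_j\otimes v_i,\qquad
\mathsf Q(v_i\otimes v_j)=\delta_{i,-j}\sum_{k\in I}(-1)^{|k|}v_k\otimes v_{-k}.$$
By \cite[Theorem 1]{N24}, the function
$$R(u,v)=1-\frac{\mathsf P}{u-v}+\frac{\mathsf Q}{u+v}$$
satisfies the Yang--Baxter equation. The \emph{extended Yangian} $\X=\X(\p_n)$ has generators $t_{ij}^{(r)}$ of parity $|i|+|j|$, where $i,j\in I$ and $r\geqslant1$. Put
$$t_{ij}(u)=\delta_{ij}+\sum_{r\geqslant1}t_{ij}^{(r)}u^{-r},\qquad
T(u)=\sum_{i,j\in I}(-1)^{|i||j|+|j|}\sE_{ij}\otimes t_{ij}(u).$$
Our $t_{ij}(u)$ differs from the series $T_{ij}(u)$ of \cite{N24} by the displayed sign. With this choice, arrays such as $(t_{ij}(u))$ are multiplied and inverted as ordinary matrices. The defining relation is $R(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u,v)$, that is,
\begin{equation}\label{eq:RTT}
\begin{aligned}
(-1)^{(|i|+|j|)|k|}[t_{ij}(u),t_{kl}(v)]
={}&\frac{(-1)^{|i||j|}}{u-v}\bigl(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\bigr)\\
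&-\frac{\delta_{i,-k}}{u+v}\sum_{q\in I}(-1)^{|i|+|j|+|j||q|}\,t_{qj}(u)t_{-q,l}(v)\\
&+\frac{\delta_{j,-l}}{u+v}\sum_{q\in I}(-1)^{|i|+|q|+|i||q|}\,t_{k,-q}(v)t_{iq}(u).
\end{aligned}
\end{equation}
Multiplying by $u^2-v^2$ and taking the coefficient of $v$, we get
\begin{equation}\label{eq:zero}
\begin{aligned}
(-1)^{(|i|+|j|)|k|}[t_{ij}(u),t_{kl}^{(1)}]
={}&(-1)^{|i||j|}\bigl(\delta_{kj}t_{il}(u)-\delta_{il}t_{kj}(u)\bigr)\\
&-\delta_{i,-k}(-1)^{|i|+|j||l|}t_{-l,j}(u)-\delta_{j,-l}(-1)^{|k|+|i||k|}t_{i,-k}(u).
\end{aligned}
\end{equation}
By \cite[Section 8, Proposition 3]{N24}, there is a series $Z(u)=1+\sum_{r\geqslant1}Z^{(r)}u^{-r}$ with central coefficients such that
\begin{equation}\label{eq:Z}
\sum_{q\in I}(-1)^{|j|+|j||q|}\,t_{qj}(u)t_{-q,l}(-u)=\delta_{j,-l}Z(u).
\end{equation}
The \emph{periplectic super-Yangian} $\Y(\p_n)$ is the quotient of $\X$ by the relation $Z(u)=1$.

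We filter $\X$ by $\deg t_{ij}^{(r)}=r-1$. To describe $\gr\X$, let $\mathcal A=\End(V)[\xi]$ and $\Gamma=\CC[\gamma_2,\gamma_4,\ldots]$, graded by $\deg\xi=1$ and $\deg\gamma_r=r-1$. Put $\gamma_r=0$ for odd $r$. Let $\g\subset\mathcal A\otimes\Gamma$ be the span of
$$\tau_{ij}(r)=\bigl(-(-1)^{|i||j|}\sE_{ji}+(-1)^{|i|+r}\sE_{-i,-j}\bigr)\xi^r+\delta_{ij}\gamma_{r+1},\qquad i,j\in I,\ r\geqslant0.$$
We write $x_{ab}(r)=\tau_{ab}(r)$, $x^+_{ab}(r)=\tau_{a,-b}(r)$ and $x^-_{ab}(r)=\tau_{-a,b}(r)$. Then
\begin{equation}\label{eq:xsym}
x^\pm_{ba}(r)=\mp(-1)^rx^\pm_{ab}(r),\qquad \tau_{-a,-b}(r)=(-1)^rx_{ba}(r)+2\delta_{ab}\gamma_{r+1}.
\end{equation}
A basis of $\g$ consists of the $x_{ab}(r)$, the $\gamma_{2r}$, and the nonzero $x^\pm_{ab}(r)$ with $a\leqslant b$. Let $\g_0$, $\mathfrak c$ and $\g_\pm$ be the respective spans. We have $\g=\g'\oplus\mathfrak c$, where $\g'\subset\mathcal A$ is the twisted current Lie superalgebra of \cite{N24}, whose part of degree zero is $\p_n$. Matrix multiplication gives $[\g_\pm,\g_\pm]=0$ and
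\begin{equation}\label{eq:xbr}
\begin{aligned}
{}[x_{ab}(s),x_{cd}(r)]&=\delta_{bc}x_{ad}(r+s)-\delta_{ad}x_{cb}(r+s),\\
[x_{ab}(s),x^+_{cd}(r)]&=\delta_{bc}x^+_{ad}(r+s)+(-1)^s\delta_{bd}x^+_{ca}(r+s),\\
[x_{ab}(s),x^-_{cd}(r)]&=-\delta_{ad}x^-_{cb}(r+s)-(-1)^s\delta_{ac}x^-_{bd}(r+s).
\end{aligned}
\end{equation}
Thus $\g_0\cong\gl_n[\xi]$. The parts of degree zero of $\g_+$ and $\g_-$ are the simple $\gl_n$-modules $\Lambda^2\CC^n$ and $(S^2\CC^n)^*$, and they generate $\g_+$ and $\g_-$ as $\g_0$-modules.

The next proposition is proved by the standard method of \cite{N99,AMR06}.

\begin{proposition}\label{prop:pbw}
There is an isomorphism $\gr\X\cong\U(\g)$ that sends the symbol of $t_{ij}^{(r+1)}$ to $\tau_{ij}(r)$, and the symbol of $Z^{(2r)}$ to $2\gamma_{2r}$.
\end{proposition}
\begin{proof}
Denote the symbols of $t_{ij}^{(r+1)}$ and $Z^{(r+1)}$ in degree $r$ by $\bar t_{ij}(r)$ and $\bar Z(r)$. The coefficient of $u^{-r}v^{-s}$ on the right of \eqref{eq:RTT} is a combination of products $t^{(r')}t^{(s')}$ with $r'+s'=r+s-1$. Such a product has degree at most $r+s-3$ unless $r's'=0$. Hence the $\bar t_{ij}(r)$ span a Lie superalgebra $\bar\g$, which generates $\gr\X$. By \eqref{eq:Z},
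$$(-1)^{|j||l|}\,\bar t_{-l,j}(r)-(-1)^r\,\bar t_{-j,l}(r)=\delta_{j,-l}\bar Z(r).$$
Adding the cases $(j,l)=(1,-1)$ and $(-1,1)$ shows that $\bar Z(r)=0$ for even $r$. So the $\bar t_{ij}(r)$ satisfy \eqref{eq:xsym}, with $\bar Z(r)$ in place of $2\gamma_{r+1}$. In each degree, therefore, $\dim\bar\g\leqslant\dim\g$.

By the Yang--Baxter equation, the assignment
$$T(u)\mapsto\Bigl(1+\sum_{r\geqslant1}\gamma_ru^{-r}\Bigr)R_{01}(u,\xi_1)\cdots R_{0\ell}(u,\xi_\ell)$$
defines a filtered homomorphism $\rho_\ell:\X\to\mathcal A^{\otimes\ell}\otimes\Gamma$. The map $\gr\rho_1$ sends $\bar t_{ij}(r)$ to $\tau_{ij}(r)$, so it identifies $\bar\g$ with $\g$. We obtain a surjection $\U(\g')\otimes\Gamma=\U(\g)\to\gr\X$.

Its composite with $\gr\rho_\ell$ is $\Gamma$-linear, and on $\U(\g')$ it is the iterated coproduct followed by the natural map to $\mathcal A^{\otimes\ell}$. Take a nonzero element of $\U(\g')\otimes\Gamma$ of PBW degree $\ell$ in $\g'$. Its image in $(\mathcal A/\CC1)^{\otimes\ell}\otimes\Gamma$ is the supersymmetrization of its top term. This is nonzero because $1\notin\g'$. So the surjection is injective.
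\end{proof}

\section{A Block Gauss Decomposition}\label{se:gauss}

We shift the spectral parameter and cut the generator matrix into four $n\times n$ blocks:
\begin{align*}
A_{ab}(u)&=t_{ab}(u-\tfrac n2),& B_{ab}(u)&=t_{a,-b}(u-\tfrac n2),\\
C_{ab}(u)&=t_{-a,b}(u-\tfrac n2),& D_{ab}(u)&=t_{-a,-b}(u-\tfrac n2).
\end{align*}
The shift changes neither the coefficients of $u^{-1}$ nor the symbols of the other coefficients. Put $G=A^{-1}$, $E=GB$, $F=CG$ and $H=D-CGB$, so that
$$\begin{pmatrix}A&B\\C&D\end{pmatrix}
=\begin{pmatrix}1&0\\F&1\end{pmatrix}\begin{pmatrix}A&0\\0&H\end{pmatrix}\begin{pmatrix}1&E\\0&1\end{pmatrix}.$$

From now on, all matrices are ordinary matrices over $\X$, multiplied without signs. For an $n\times n$ matrix $M$, define $n^2\times n^2$ matrices by
$$(M_1)_{ac,bd}=M_{ab}\delta_{cd},\quad (M_2)_{ac,bd}=\delta_{ab}M_{cd},\quad
P_{ac,bd}=\delta_{ad}\delta_{bc},\quad K_{ac,bd}=\delta_{ac}\delta_{bd}.$$
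Set $w=u+v-n$ and $R_\pm=1\pm P/(u-v)$. Five choices of signs of the indices in \eqref{eq:RTT} give
\begin{align}
R_-A_1(u)A_2(v)&=A_2(v)A_1(u)R_-,\label{eq:AA}\\
R_-A_1(u)B_2(v)&=B_2(v)A_1(u)\Bigl(1+\frac Kw\Bigr)-A_2(v)B_1(u)\Bigl(\frac P{u-v}+\frac Kw\Bigr),\label{eq:AB}\\
\Bigl(1+\frac Kw\Bigr)A_1(u)C_2(v)&=C_2(v)A_1(u)R_-+\Bigl(\frac P{u-v}-\frac Kw\Bigr)C_1(u)A_2(v),\label{eq:AC}\\
R_-B_1(u)B_2(v)&=-B_2(v)B_1(u)R_+,\label{eq:BB}\\
R_+C_1(u)C_2(v)&=-C_2(v)C_1(u)R_-.\label{eq:CC}
\end{align}

\begin{proposition}\label{prop:conj}
The matrices $\cE(u,v)=G_1(u)E_2(v)A_1(u)$ and $\cF(u,v)=A_1(u)F_2(v)G_1(u)$ have entries
\begin{align}
\cE_{ac,bd}&=\delta_{ab}E_{cd}(v)+\delta_{bc}\,\partial E_{ad}+\delta_{bd}\,\frac{E_{ac}(u)-E_{ca}(v)-\partial E_{ac}}{u+v},\label{eq:cE}\\
\cF_{ac,bd}&=\delta_{ab}F_{cd}(v)+\delta_{ad}\,\partial F_{cb}-\delta_{ac}\,\frac{F_{db}(u)+F_{bd}(v)+\partial F_{db}}{u+v}.\label{eq:cF}
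\end{align}
Moreover,
\begin{align}
R_-\,P\cE(v,u)E_1(v)P&=-\cE(u,v)E_1(u)\,R_+,\label{eq:EE}\\
R_+\,F_1(u)\cF(u,v)&=-PF_1(v)\cF(v,u)P\,R_-.\label{eq:FF}
\end{align}
\end{proposition}
\begin{proof}
Multiply \eqref{eq:AB} on the left by $G_1(u)G_2(v)$ and use \eqref{eq:AA}. This gives $\cE\,(1+K/w)=S$, where $S=R_-E_2(v)+E_1(u)\bigl(P/(u-v)+K/w\bigr)$. Since $K^2=nK$, the inverse of $1+K/w$ is $1-K/(u+v)$. Now \eqref{eq:cE} follows from
\begin{align*}
S_{ac,bd}&=\delta_{ab}E_{cd}(v)+\delta_{bc}\,\partial E_{ad}+\delta_{bd}E_{ac}(u)/w,\\
(SK)_{ac,bd}&=\delta_{bd}\bigl(E_{ca}(v)+\partial E_{ac}+nE_{ac}(u)/w\bigr).
\end{align*}
Next, multiply \eqref{eq:AC} on the right by $G_2(v)G_1(u)$. We get $(1+K/w)\cF=S'$, where $S'=F_2(v)R_-+\bigl(P/(u-v)-K/w\bigr)F_1(u)$. Then \eqref{eq:cF} follows from
\begin{align*}
S'_{ac,bd}&=\delta_{ab}F_{cd}(v)+\delta_{ad}\,\partial F_{cb}-\delta_{ac}F_{db}(u)/w,\\
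(KS')_{ac,bd}&=\delta_{ac}\bigl(F_{bd}(v)+\partial F_{db}-nF_{db}(u)/w\bigr).
\end{align*}
Finally,
$$B_2(v)B_1(u)=A_2(v)A_1(u)\cE(u,v)E_1(u),\qquad C_1(u)C_2(v)=F_1(u)\cF(u,v)A_1(u)A_2(v).$$
Substitute these, and their conjugates by $P$ with $u$ and $v$ exchanged, in \eqref{eq:BB} and \eqref{eq:CC}. Cancelling the factors $A$ by means of \eqref{eq:AA} gives \eqref{eq:EE} and \eqref{eq:FF}.
\end{proof}

The entries of $\cE$ and $\cF$ are power series in $u^{-1}$ and $v^{-1}$. So the numerators in \eqref{eq:cE} and \eqref{eq:cF} vanish at $v=-u$. Writing $t$ for the ordinary transpose, we obtain
\begin{equation}\label{eq:sym}
E^t(-u)=E(u)-\frac{E(u)-E(-u)}{2u},\qquad F^t(-u)=-F(u)-\frac{F(u)-F(-u)}{2u}.
\end{equation}
The first of these has the form of the symmetry relation of Olshanski's twisted Yangians \cite[Chapter 2]{M07}. The $(n,n)$ entries say that $E_{nn}(u)$ and $F_{nn}(u)/(2u-1)$ are series in $u^{-2}$.

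By \eqref{eq:AA}, the block $A(u)$ satisfies the RTT relation of $\Y(\gl_n)$. Write $A=A^-A^0A^+$, where $A^-$ is lower unitriangular, $A^+$ is upper unitriangular, and $A^0=\mathrm{diag}(h_1(u),\ldots,h_n(u))$.

\begin{definition}\label{def:gen}
The \emph{Drinfeld generators} of $\X$ are the odd element $y=t_{m,-n}^{(1)}$ and the coefficients of the following series, where $1\leqslant i\leqslant n$, $1\leqslant j\leqslant m$, and the sums are over $r\geqslant1$:
\begin{align*}
h_i(u)&=1+\sum h_i^{(r)}u^{-r},& \kappa(u)&=h_n(u)^{-1}H_{nn}(u),\\
e_j(u)&=A^+_{j,j+1}(u)=\sum e_j^{(r)}u^{-r},& e_n(u)&=E_{nn}(u)=\sum e_n^{(r)}u^{-2r},\\
f_j(u)&=A^-_{j+1,j}(u)=\sum f_j^{(r)}u^{-r},& f_n(u)&=\frac{F_{nn}(u)}{2u-1}=\sum f_n^{(r)}u^{-2r}.
\end{align*}
\end{definition}

Under the isomorphism of Proposition~\ref{prop:pbw}, the symbols are
\begin{equation}\label{eq:symbols}
\begin{aligned}
h_i^{(r+1)}&\mapsto x_{ii}(r),& e_j^{(r+1)}&\mapsto x_{j,j+1}(r),& f_j^{(r+1)}&\mapsto x_{j+1,j}(r),\\
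y&\mapsto x^+_{mn}(0),& e_n^{(r)}&\mapsto x^+_{nn}(2r-1),& f_n^{(r)}&\mapsto\tfrac12x^-_{nn}(2r-2).
\end{aligned}
\end{equation}

By \cite[Theorem 5.2]{BK05}, the following is a complete set of relations for $\Y(\gl_n)$. Here the subscripts of $e$ and $f$ are at most $m$, and $x$ stands for $e$ or $f$.
\begin{equation}\label{eq:gl}
\begin{gathered}
{}[h_i(u),h_j(v)]=0,\qquad [e_i(u),f_j(v)]=\delta_{ij}\,\partial(h_i^{-1}h_{i+1}),\\
[h_i(u),e_j(v)]=(\delta_{i,j+1}-\delta_{ij})\,h_i(u)\,\partial e_j,\qquad
[h_i(u),f_j(v)]=(\delta_{ij}-\delta_{i,j+1})\,\partial f_j\;h_i(u),\\
[e_j(u),e_j(v)]=(u-v)(\partial e_j)^2,\qquad [f_j(u),f_j(v)]=-(u-v)(\partial f_j)^2,\\
[e_j^{(r+1)},e_{j+1}^{(s)}]-[e_j^{(r)},e_{j+1}^{(s+1)}]=e_j^{(r)}e_{j+1}^{(s)},\\
[f_j^{(r+1)},f_{j+1}^{(s)}]-[f_j^{(r)},f_{j+1}^{(s+1)}]=-f_{j+1}^{(s)}f_j^{(r)},\\
[x_i(u),x_j(v)]=0\quad\text{if }|i-j|>1,\\
[x_i^{(r)},[x_i^{(r')},x_j^{(s)}]]+[x_i^{(r')},[x_i^{(r)},x_j^{(s)}]]=0\quad\text{if }|i-j|=1.
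\end{gathered}
\end{equation}

\begin{lemma}\label{lem:H}
We have $H(u)=\zeta(u)G^t(-u)$, where $\zeta(u)$ commutes with the entries of $A(v)$ and
\begin{equation}\label{eq:zeta}
\zeta(-u)=Z(u+\tfrac n2)\prod_{i=1}^n\frac{h_i(u+n-i)}{h_i(u+n-i+1)}.
\end{equation}
In particular, $\kappa(u)=\zeta(u)h_n(u)^{-1}h_n(-u)^{-1}$.
\end{lemma}
\begin{proof}
The lower right block of the inverse of $(t_{ij}(u-\frac n2))$ is $H(u)^{-1}$. By \eqref{eq:Z}, it equals $Z(\frac n2-u)^{-1}A^t(n-u)$. We now use three facts about $\Y(\gl_n)$ from \cite[Chapter 1]{M07}: the quantum determinant is central, it factors as $\qdet A(u)=\prod_ih_i(u-i+1)$, and the quantum Liouville formula
$$A^t(u)\,G^t(u-n)=\qdet A(u)/\qdet A(u-1)$$
holds. Replacing $u$ by $n-u$ gives the formula for $H(u)$. The last claim follows from $G_{nn}=h_n^{-1}$.
\end{proof}

The next lemma converts commutators with $A(u)$ into commutators with its Gauss factors.

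\begin{lemma}\label{lem:der}
Let $x\in\X[[v^{-1}]]$ be homogeneous. Take commutators with $x$ entrywise, omit the argument $u$, and put
$$M=A^+\,G[A,x]\,(A^+)^{-1},\qquad M'=(A^-)^{-1}\,[A,x]G\,A^-.$$
Then $[A^+,x]=M_>A^+$ and $[A^-,x]=A^-M'_<$, where $>$ and $<$ denote the strictly upper and lower triangular parts. Furthermore,
\begin{align*}
[h_i,x]&=h_iM_{ii},& [e_j,x]&=M_{j,j+1},& [f_j,x]&=h_{j+1}M_{j+1,j}h_j^{-1},\\
[h_i,x]&=M'_{ii}h_i,& [f_j,x]&=M'_{j+1,j},& [e_j,x]&=h_j^{-1}M'_{j,j+1}h_{j+1}.
\end{align*}
\end{lemma}
\begin{proof}
The entries of $A^\pm$ and $A^0$ are even, so the Leibniz rule gives
\begin{align*}
M&=(A^0)^{-1}(A^-)^{-1}[A^-,x]A^0+(A^0)^{-1}[A^0,x]+[A^+,x](A^+)^{-1},\\
M'&=(A^-)^{-1}[A^-,x]+[A^0,x](A^0)^{-1}+A^0[A^+,x](A^+)^{-1}(A^0)^{-1}.
\end{align*}
In each line the three terms are strictly lower triangular, diagonal and strictly upper triangular, respectively. Compare entries.
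\end{proof}

\section{Drinfeld Relations for the Odd Generators}\label{se:rel}

We begin with the commutators between the odd currents and $\Y(\gl_n)$. Put
$$y(u)=E_{mn}(u)+e_m(u)e_n(u)=(A^+E)_{mn}(u).$$

\begin{lemma}\label{lem:mixed}
For $1\leqslant i\leqslant n$ and $r,s\geqslant1$, the following identities hold:
\begin{align}
&[h_i(u),e_n(v)]=\delta_{in}(2u-1)\,h_n(u)\,\frac{e_n(v)-e_n(u)}{u^2-v^2},\label{eq:he}\\
&[h_i(u),f_n(v)]=\delta_{in}(2u-1)\,\frac{f_n(u)-f_n(v)}{u^2-v^2}\,h_n(u),\label{eq:hf}\\
&[f_j(u),e_n(v)]=[e_j(u),f_n(v)]=0\qquad(j\leqslant m),\label{eq:ef0}\\
&[e_j(u),e_n(v)]=[f_j(u),f_n(v)]=0\qquad(j<m),\label{eq:ee0}\\
&[e_m^{(r+2)},e_n^{(s)}]-[e_m^{(r)},e_n^{(s+1)}]=\bigl(2e_m^{(r+1)}-e_m^{(r)}\bigr)e_n^{(s)},\label{eq:emen}\\
&[f_m^{(r+2)},f_n^{(s)}]-[f_m^{(r)},f_n^{(s+1)}]=-f_n^{(s)}\bigl(2f_m^{(r+1)}-f_m^{(r)}\bigr).\label{eq:fmfn}
\end{align}
In addition,
\begin{equation}\label{eq:yu}
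y(u)=\frac{2y+[e_m(u),e_n^{(1)}]}{2u-1},\qquad E_{mn}(u)+E_{nm}(u)=[e_m^{(1)},e_n(u)].
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:der} to $x=e_n(v)$. By \eqref{eq:cE}, the $(a,b)$ entry of $G[A,x]$ is $\delta_{ab}e_n(v)-\cE_{an,bn}=-\delta_{bn}\theta_a$, where
$$(u^2-v^2)\theta_a=(2u-1)E_{an}(u)-(u+v-1)E_{an}(v)-(u-v)E_{na}(v).$$
In particular, $\theta_n=(2u-1)(e_n(u)-e_n(v))/(u^2-v^2)$. Only the last column of $M$ is nonzero, with $M_{nn}=-\theta_n$ and $M_{mn}=-\theta_m-e_m(u)\theta_n$. This proves \eqref{eq:he}, the parts of \eqref{eq:ef0} and \eqref{eq:ee0} that involve $e_n$, and the identity
\begin{align*}
(u^2-v^2)[e_m(u),e_n(v)]={}&(2u-1)\bigl(e_m(u)e_n(v)-y(u)\bigr)\\
&+(u+v-1)E_{mn}(v)+(u-v)E_{nm}(v).
\end{align*}
The coefficient of $u^{-r}v^{-2s}$ is \eqref{eq:emen}. The leading coefficients of $E_{mn}$ and $E_{nm}$ are $y$ and $-y$, by \eqref{eq:sym}. So the coefficients of $v^0$ and of $u^1$ give \eqref{eq:yu}.

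Now take $x=F_{nn}(v)=(2v-1)f_n(v)$. By \eqref{eq:cF}, the $(a,b)$ entry of $[A,x]G$ is $\delta_{an}\theta'_b$, where
$$(u^2-v^2)\theta'_b=(2v-1)F_{nb}(u)-(u+v-1)F_{nb}(v)-(u-v)F_{bn}(v).$$
In particular, $\theta'_n=(2u-1)(2v-1)(f_n(u)-f_n(v))/(u^2-v^2)$. Only the last row of $M'$ is nonzero, with $M'_{nn}=\theta'_n$ and $M'_{nm}=\theta'_m+\theta'_nf_m(u)$. This proves \eqref{eq:hf}, the rest of \eqref{eq:ef0} and \eqref{eq:ee0}, and
\begin{align*}
(u^2-v^2)[f_m(u),f_n(v)]={}&(2u-1)\bigl(f_n(u)-f_n(v)\bigr)f_m(u)+F_{nm}(u)\\
&-\frac{(u+v-1)F_{nm}(v)+(u-v)F_{mn}(v)}{2v-1}.
\end{align*}
The coefficient of $u^{-r}v^{-2s}$ is \eqref{eq:fmfn}.
\end{proof}

\begin{lemma}\label{lem:odd}
We have
\begin{equation}\label{eq:enen}
[e_n(u),e_n(v)]=[f_n(u),f_n(v)]=0.
\end{equation}
\end{lemma}
\begin{proof}
In the notation of the previous proof, the $(nn,nn)$ entries of $\cE(u,v)E_1(u)$ and $F_1(u)\cF(u,v)$ are $(e_n(v)+\theta_n)e_n(u)$ and $F_{nn}(u)(F_{nn}(v)+\theta'_n)$. Take the $(nn,nn)$ entries of \eqref{eq:EE} and \eqref{eq:FF} and clear denominators. In the second case, also cancel $(2u-1)(2v-1)$. For both $x=e_n$ and $x=f_n$ the result is
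$$\bigl((u-v)^2-1\bigr)(u+v-1)\,[x(u),x(v)]=(u-v-1)(2v-1)\,x(v)^2-(u-v+1)(2u-1)\,x(u)^2.$$
Setting $v=u-1$ gives $x(u)^2=0$. So the right-hand side vanishes, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:ef}
The series $\kappa(u)$ has the form $1+\sum_{r\geqslant1}\kappa^{(r)}u^{-2r}$, and
\begin{equation}\label{eq:enfn}
[e_n(u),f_n(v)]=\frac{\kappa(v)-\kappa(u)}{u^2-v^2}.
\end{equation}
Moreover, $Z(u+\frac n2)$ is equal to
\begin{equation}\label{eq:z}
z(u):=\kappa(u)\,h_n(-u)\,h_n(u+1)\prod_{i=1}^{n-1}\frac{h_i(u+n-i+1)}{h_i(u+n-i)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $x=f_n^{(1)}=\frac12t_{-n,n}^{(1)}$. By \eqref{eq:zero}, $[A,x]=-\sE_{nn}C$ and $[B,x]=\sE_{nn}D-A\sE_{nn}$. Therefore
$$[E,x]=G[B,x]+G[A,x]GB=G\sE_{nn}H-\sE_{nn}.$$
The $(n,n)$ entry reads $[e_n(u),f_n^{(1)}]=\kappa(u)-1$, so $\kappa(u)$ has the stated form. By Lemma~\ref{lem:H}, we now have $\zeta(-u)=\kappa(u)h_n(u)h_n(-u)$, and \eqref{eq:zeta} becomes $Z(u+\frac n2)=z(u)$.

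Let $\sigma$ be the shift $e_n^{(r)}\mapsto e_n^{(r+1)}$, $f_n^{(r)}\mapsto f_n^{(r+1)}$. Relations \eqref{eq:he} and \eqref{eq:hf} say that conjugation by $h_n(u)$ acts as $\psi^{-1}$ on the span of the $e_n^{(r)}$ and as $\psi$ on the span of the $f_n^{(r)}$, where
$$\psi=\frac{(u-1)^2-\sigma}{u^2-\sigma},\qquad \log\psi=-2u^{-1}-u^{-2}-\bigl(\tfrac23+2\sigma\bigr)u^{-3}-\cdots.$$
Write $\log h_n(u)=\sum\lambda_ru^{-r}$ and $\lambda=\lambda_3/2-\lambda_1/6$. Then $[\lambda,e_n^{(r)}]=e_n^{(r+1)}$ and $[\lambda,f_n^{(r)}]=-f_n^{(r+1)}$, while $\lambda$ commutes with $\kappa(u)$ by Lemma~\ref{lem:H}. Identity \eqref{eq:enfn} states that $[e_n^{(r)},f_n^{(s)}]=\kappa^{(r+s-1)}$. We have proved it for $s=1$, and applying $\ad\lambda$ passes from $s$ to $s+1$.
\end{proof}

\begin{lemma}\label{lem:y}
The element $y$ satisfies
\begin{align}
&[h_j(u),y]=[f_j(u),y]=0\quad(j<m),\qquad [e_j(u),y]=0\quad(j<m-1),\label{eq:y0}\\
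&[h_m(u),y]=h_m(u)\,y(u),\label{eq:yhm}\\
&[h_n(u),y]=h_n(u)\bigl(y(u)-[e_m^{(1)},e_n(u)]-e_m(u)e_n(u)-e_n(u)e_m(u)\bigr),\label{eq:yhn}\\
&[f_m(u),y]=h_n(u)\,e_n(u)\,h_m(u)^{-1},\label{eq:yfm}\\
&[f_n(u),y]=\frac{e_m(-u)-e_m(u)}{2u}\,\kappa(u).\label{eq:yfn}
\end{align}
\end{lemma}
\begin{proof}
Let $N=\sE_{nm}-\sE_{mn}$. By \eqref{eq:zero}, $[A,y]=BN$ and $[C,y]=DN-NA$. Apply Lemma~\ref{lem:der} to $x=y$. Then $M=A^+EN(A^+)^{-1}$ vanishes outside its last two columns, and
$$M_{mm}=y(u),\qquad M_{nm}=e_n(u),\qquad M_{nn}=-e_n(u)e_m(u)-E_{nm}(u).$$
Together with \eqref{eq:yu}, this gives \eqref{eq:y0}--\eqref{eq:yfm}.

Next, $[F,y]=[C,y]G-CG[A,y]G=HNG-N$. We have $G_{nn}=h_n^{-1}$ and $G_{mn}=-e_mh_n^{-1}$, so Lemma~\ref{lem:H} yields
\begin{align*}
[F_{nn}(u),y]&=\zeta(u)\bigl(G_{nn}(-u)G_{mn}(u)-G_{mn}(-u)G_{nn}(u)\bigr)\\
&=\bigl(e_m(-u)-h_n(-u)^{-1}e_m(u)h_n(-u)\bigr)\kappa(u).
\end{align*}
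By \eqref{eq:gl}, $h_n(-u)^{-1}e_m(u)h_n(-u)=e_m(u)-(e_m(u)-e_m(-u))/(2u)$. Substituting this and dividing by $2u-1$ gives \eqref{eq:yfn}.
\end{proof}

\section{Serre Relations}\label{se:serre}

In this section $e_j$ and $f_j$, without an argument, stand for $e_j^{(1)}$ and $f_j^{(1)}$.

\begin{lemma}\label{lem:serre}
The following identities hold in $\X$, where those containing a subscript smaller than $1$ are omitted:
\begin{align}
&[e_{n-1},y]=0,\qquad [e_{n-2},[e_{n-2},y]]=0,\qquad [f_{n-1},[f_{n-1},[f_{n-1},f_n]]]=0,\label{eq:S1}\\
&[y,y]=0,\qquad [[f_{n-1},f_n],[f_{n-1},f_n]]=0,\label{eq:S2}\\
&[y,[e_{n-2},[e_{n-3},[e_{n-1},[e_{n-2},y]]]]]=0.\label{eq:S3}
\end{align}
\end{lemma}
\begin{proof}
All the elements involved have degree zero. By Proposition~\ref{prop:pbw}, we may therefore compute in $\g$, using \eqref{eq:symbols}. Formulas \eqref{eq:xsym} and \eqref{eq:xbr} give \eqref{eq:S1}, as well as
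\begin{equation}\label{eq:roots}
[f_{n-1},f_n]=-x^-_{mn}(0),\qquad [e_{n-2},[e_{n-3},[e_{n-1},[e_{n-2},y]]]]=x^+_{n-3,n-2}(0).
\end{equation}
Now \eqref{eq:S2} and \eqref{eq:S3} follow from $[\g_\pm,\g_\pm]=0$.
\end{proof}

These are relations of $\p_n$ itself; presentations of that Lie superalgebra are studied in \cite{GLP02}. The next proposition explains why no versions with higher modes are needed.

\begin{proposition}\label{prop:abelian}
Let $W$ be a $\g_0$-module and $\beta:\g_\pm\times\g_\pm\to W$ a symmetric $\g_0$-equivariant bilinear map. Suppose that $\beta$ vanishes on the following pairs:
\begin{itemize}
\item for $\g_+$, on $(x^+_{mn}(0),x^+_{mn}(0))$ and, if $n\geqslant4$, on $(x^+_{mn}(0),x^+_{n-3,n-2}(0))$;
\item for $\g_-$, on $(x^-_{nn}(0),x^-_{nn}(0))$ and $(x^-_{mn}(0),x^-_{mn}(0))$.
\end{itemize}
Then $\beta=0$.
\end{proposition}
\begin{proof}
{\bf Step 1: degree zero.} Let $V_\lambda$ be the simple $\gl_n$-module of highest weight $\lambda$. Recall that
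$$S^2(\Lambda^2\CC^n)=V_{(2,2)}\oplus\Lambda^4\CC^n,\qquad S^2(S^2\CC^n)=V_{(4)}\oplus V_{(2,2)}.$$
For $\g_+$, the first pair generates $V_{(2,2)}$, and the second has nonzero image in $\Lambda^4\CC^n$. For $\g_-$, the first pair generates $V_{(4)}^*$. The weight space of $V_{(4)}^*$ of weight $-2\varepsilon_m-2\varepsilon_n$ is spanned by $x^-_{mm}(0)x^-_{nn}(0)+2x^-_{mn}(0)^2$, so it does not contain the second pair. In both cases $\beta$ vanishes in degree zero.
\medskip

{\bf Step 2: the diagonal action.} Fix $a,b,c,d$. If $\{a,b\}=\{c,d\}$, we may assume by \eqref{eq:xsym} that $(c,d)=(a,b)$. Define a linear map $\tilde\beta:\CC[\xi_1,\xi_2]\to W$ by
$$\tilde\beta(\xi_1^r\xi_2^{r'})=\beta\bigl(x^\pm_{ab}(r),x^\pm_{cd}(r')\bigr).$$
By \eqref{eq:xbr} and equivariance under $x_{pp}(s)$, its kernel is stable under multiplication by
$$\bigl(\delta_{pa}+(-1)^s\delta_{pb}\bigr)\xi_1^s+\bigl(\delta_{pc}+(-1)^s\delta_{pd}\bigr)\xi_2^s.$$
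The kernel contains $1$ by Step 1. Put $\eta_1=\xi_1^2$ if $a=b$ and $\eta_1=\xi_1$ otherwise, and define $\eta_2$ in the same way from $c,d$.

If $\{a,b\}\ne\{c,d\}$, some $p$ lies in just one of the two sets. Using this $p$ first, we see that the displayed polynomials generate $\CC[\eta_1,\eta_2]$. If $(a,b)=(c,d)$, they generate the symmetric polynomials in $\eta_1,\eta_2$, and $\tilde\beta$ kills antisymmetric polynomials because $\beta$ is symmetric. In either case $\tilde\beta$ vanishes on $\CC[\eta_1,\eta_2]$.

This settles the case of $\g_-$, since $x^-_{aa}(r)=0$ for odd $r$. For $\g_+$, it shows that $\beta(x^+_{ab}(r),x^+_{cd}(r'))=0$ whenever $a\ne b$ and $c\ne d$.
\medskip

{\bf Step 3: the remaining pairs in $\g_+$.} Let $a\ne b$, let $c$ be arbitrary, and let $r$ be odd. Choose $d\ne c$, with $\{c,d\}=\{a,b\}$ if $c\in\{a,b\}$. Apply $x_{cd}(r)$ to the identity $\beta(x^+_{ab}(0),x^+_{cd}(0))=0$, noting that $[x_{cd}(r),x^+_{cd}(0)]=-x^+_{cc}(r)$.

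If $c\in\{a,b\}$, the two resulting terms are equal. Otherwise the other term involves
$$[x_{cd}(r),x^+_{ab}(0)]=\delta_{ad}x^+_{cb}(r)-\delta_{bd}x^+_{ac}(r),$$
and it vanishes by Step 2. In both cases $\beta(x^+_{ab}(0),x^+_{cc}(r))=0$. Hence $x^+_{ab}(0)$ lies in the radical of $\beta$. The radical is a submodule, so it is all of $\g_+$.
\end{proof}

\section{The Drinfeld Presentation}\label{se:main}

We now collect the relations found above and show that there are no others.

\begin{theorem}\label{thm:main}
Let $n\geqslant2$ and $m=n-1$. The superalgebra $\X(\p_n)$ is generated by the even elements $h_i^{(r)},\kappa^{(r)},e_j^{(r)},f_j^{(r)}$ and the odd elements $e_n^{(r)},f_n^{(r)},y$, where $1\leqslant i\leqslant n$, $1\leqslant j\leqslant m$ and $r\geqslant1$. Form the series $h_i,e_j,f_j$ in $u^{-1}$ and the series $\kappa,e_n,f_n$ in $u^{-2}$ as above, and put $y(u)=(2y+[e_m(u),e_n^{(1)}])/(2u-1)$. The following is a complete set of defining relations.
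\begin{enumerate}
\item[\rm(D1)] The relations \eqref{eq:gl} of $\Y(\gl_n)$.
\item[\rm(D2)] The coefficients of the following series are central:
$$z(u)=\kappa(u)\,h_n(-u)\,h_n(u+1)\prod_{i=1}^{n-1}\frac{h_i(u+n-i+1)}{h_i(u+n-i)}.$$
\item[\rm(D3)] The relations of the odd currents:
\begin{gather*}
[h_i(u),e_n(v)]=\delta_{in}(2u-1)\,h_n(u)\,\frac{e_n(v)-e_n(u)}{u^2-v^2},\\
[h_i(u),f_n(v)]=\delta_{in}(2u-1)\,\frac{f_n(u)-f_n(v)}{u^2-v^2}\,h_n(u),\\
[e_n(u),f_n(v)]=\frac{\kappa(v)-\kappa(u)}{u^2-v^2},\qquad [e_j(u),f_n(v)]=[f_j(u),e_n(v)]=0,\\
[e_i(u),e_n(v)]=[f_i(u),f_n(v)]=0\qquad(i\ne m),\\
[e_m^{(r+2)},e_n^{(s)}]-[e_m^{(r)},e_n^{(s+1)}]=\bigl(2e_m^{(r+1)}-e_m^{(r)}\bigr)e_n^{(s)},\\
[f_m^{(r+2)},f_n^{(s)}]-[f_m^{(r)},f_n^{(s+1)}]=-f_n^{(s)}\bigl(2f_m^{(r+1)}-f_m^{(r)}\bigr).
\end{gather*}
\item[\rm(D4)] The relations \eqref{eq:y0}--\eqref{eq:yfn} of the element $y$.
\item[\rm(D5)] The Serre relations \eqref{eq:S1}--\eqref{eq:S3}.
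\end{enumerate}
The super-Yangian $\Y(\p_n)$ has the same presentation, with {\rm(D2)} replaced by $z(u)=1$.
\end{theorem}
\begin{proof}
The last sentence follows from the rest, because $z(u)=Z(u+\frac n2)$. Let $\XD$ be the superalgebra defined by (D1)--(D5). By Sections~\ref{se:gauss}--\ref{se:serre}, there is a homomorphism $\varphi:\XD\to\X$ sending each generator to the element of the same name. It is filtered if we set
\begin{gather*}
\deg h_i^{(r)}=\deg e_j^{(r)}=\deg f_j^{(r)}=r-1,\qquad \deg y=0,\\
\deg e_n^{(r)}=\deg\kappa^{(r)}=2r-1,\qquad \deg f_n^{(r)}=2r-2.
\end{gather*}
Let $\fl\subset\gr\XD$ be the Lie superalgebra generated by the symbols of the generators. It is enough to show that $\gr\varphi$ maps $\fl$ isomorphically onto $\g$. Indeed, the composite
$$\U(\fl)\twoheadrightarrow\gr\XD\longrightarrow\gr\X\cong\U(\g)$$
is then an isomorphism, and hence so are $\gr\varphi$ and $\varphi$.

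We label the symbols by their degrees, writing $h_i[r]$, $e_i[r]$, $f_i[r]$ and $\kappa[r]$. We put $e_n[r]=0$ for even $r$, and $f_n[r]=0$ for odd $r$. The algebra $\gr\Y(\gl_n)=\U(\gl_n[\xi])$ is generated by the symbols of its Drinfeld generators. So (D1) gives a filtered homomorphism $\Y(\gl_n)\to\XD$, and thus a homomorphism $\g_0\to\fl$. Its image $\fl_0$ is mapped isomorphically onto $\g_0$ by $\gr\varphi$. By (D2), the symbol of the coefficient of $u^{-2r}$ in $z(u)$ is the central element $\kappa[2r-1]+2h_n[2r-1]$. It is mapped to $2\gamma_{2r}$, so the span $\mathfrak z$ of these elements is mapped isomorphically onto $\mathfrak c$.

The symbols of the coefficients of $y(u)$ are $y[0]=y$ and $y[r]=\frac12[e_m[r-1],e_n[1]]$ for $r\geqslant1$. The terms of top degree in (D3) and (D4) give, for $j\leqslant m$,
\begin{equation}\label{eq:gr}
\begin{gathered}
{}[h_i[r],e_n[s]]=\delta_{in}(1+(-1)^r)\,e_n[r+s],\qquad [f_j[r],e_n[s]]=0,\\
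[h_i[r],f_n[s]]=-\delta_{in}(1+(-1)^r)\,f_n[r+s],\qquad [e_j[r],f_n[s]]=0,\\
[e_m[r+2],e_n[s]]=[e_m[r],e_n[s+2]],\qquad [f_m[r+2],f_n[s]]=[f_m[r],f_n[s+2]],\\
[h_i[r],y]=(\delta_{im}+\delta_{in})\,y[r]-\delta_{in}[e_m[0],e_n[r]],\qquad [f_j[r],y]=\delta_{jm}e_n[r],\\
[e_n[2r+1],f_n[0]]=\kappa[2r+1],\qquad [y,f_n[0]]=-e_m[0].
\end{gathered}
\end{equation}
Let $\fl_+$ and $\fl_-$ be the $\g_0$-submodules of $\fl$ generated by $y$ and by $f_n[0]$. By \eqref{eq:gr}, they contain all the $e_n[r]$ and all the $f_n[r]$, respectively. Lemma~\ref{lem:closed} below shows that $\fl_-+\fl_0+\mathfrak z+\fl_+$ is closed under the bracket, so it equals $\fl$. Lemma~\ref{lem:modules} shows that $\fl_\pm$ is mapped isomorphically onto $\g_\pm$. Since $\g=\g_-\oplus\g_0\oplus\mathfrak c\oplus\g_+$, the theorem follows.
\end{proof}

Let $\fn^+$ and $\fn^-$ be the strictly upper and lower triangular subalgebras of $\gl_n$. Let $S_+$ be the span of $y$ and the $e_n[r]$, and $S_-$ the span of the $f_n[r]$.

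\begin{lemma}\label{lem:modules}
We have $\fl_\pm=\U(\fn^\pm[\xi])S_\pm$, and $\gr\varphi$ maps $\fl_\pm$ isomorphically onto $\g_\pm$.
\end{lemma}
\begin{proof}
Put $L=\U(\fn^+[\xi])S_+\subset\fl_+$. By \eqref{eq:gr}, each $h_i[r]$ maps $S_+$ into $L$. It also normalizes $\fn^+[\xi]$, so it preserves $L$. Each $f_j[r]$ preserves $S_+$, and its brackets with the generators of $\fn^+[\xi]$ are combinations of the $h_i[s]$. So it preserves $L$ too. Thus $L$ is a submodule containing $y$, and $L=\fl_+$. The same argument applies to $\fl_-$.

The maps $\fl_\pm\to\g_\pm$ are surjective, because $x^+_{mn}(0)$ and $x^-_{nn}(0)$ generate $\g_+$ and $\g_-$. By \eqref{eq:gr}, \eqref{eq:ee0}, \eqref{eq:y0} and \eqref{eq:S1}, some power of each $e_j[0]$ and each $f_j[0]$, $j\leqslant m$, kills $y$ and $f_n[0]$. These elements also act locally nilpotently on $\U(\g_0)$. Hence $\fl_\pm$ are integrable $\gl_n$-modules, and the set of weights of any submodule is stable under permutations of the coordinates.

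Every weight $\mu$ of $\fl_+$ is $2\varepsilon_n$ plus a sum of positive roots, so $\mu_1\geqslant0$. By symmetry, all coordinates of $\mu$ are nonnegative. Thus $\mu$ is conjugate to $2\varepsilon_n$ or to $\varepsilon_m+\varepsilon_n$, and it suffices to check injectivity on these two weight spaces. The first is spanned by the $e_n[r]$ with $r$ odd. The second is spanned by $y$ and the $[e_m[r],e_n[s]]$, hence by the $y[r]$, in view of the third line of \eqref{eq:gr}. The images $x^+_{nn}(r)$, $r$ odd, and $x^+_{mn}(r)$, $r\geqslant0$, of these vectors are linearly independent.

In the same way, every weight of $\fl_-$ is conjugate to $-2\varepsilon_n$ or to $-\varepsilon_m-\varepsilon_n$. These weight spaces are spanned by the $f_n[r]$ with $r$ even, and by the $[f_m[r],f_n[0]]$. Their images $\frac12x^-_{nn}(r)$ and $-x^-_{nm}(r)$ are again linearly independent.
\end{proof}

\begin{lemma}\label{lem:closed}
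We have $[\fl_+,\fl_-]\subset\fl_0+\mathfrak z$ and $[\fl_\pm,\fl_\pm]=0$.
\end{lemma}
\begin{proof}
Consider the space of $x\in\fl_+$ with $[x,f_n[0]]\in\fl_0+\mathfrak z$. It contains $S_+$ by \eqref{eq:gr}. It is stable under $\fn^+[\xi]$, which kills $f_n[0]$. By Lemma~\ref{lem:modules}, it is all of $\fl_+$. So the submodule of those $x'\in\fl_-$ with $[\fl_+,x']\subset\fl_0+\mathfrak z$ contains $f_n[0]$, and it equals $\fl_-$.

Identify $\fl_\pm$ with $\g_\pm$ by Lemma~\ref{lem:modules}. The bracket $\fl_\pm\times\fl_\pm\to\fl$ is symmetric and $\g_0$-equivariant. By \eqref{eq:roots}, the relations \eqref{eq:S2}, \eqref{eq:S3} and $[f_n^{(1)},f_n^{(1)}]=0$ give the hypotheses of Proposition~\ref{prop:abelian}. So this bracket is zero.
\end{proof}

\begin{corollary}
For $2\leqslant n'<n$, there is an embedding $\X(\p_{n'})\hookrightarrow\X(\p_n)$ that fixes $\kappa(u)$ and $y$, and raises the subscripts of $h_i(u)$, $e_i(u)$ and $f_i(u)$ by $n-n'$.
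\end{corollary}
\begin{proof}
Only (D2) needs checking. The image of the series $z(u)$ of $\X(\p_{n'})$ differs from that of $\X(\p_n)$ by factors $h_i$ with $i\leqslant n-n'$, and these commute with the images of all the generators. The induced map on $\g$ fixes the $\gamma_{2r}$ and raises the subscripts of $x_{ab}(r)$ and $x^\pm_{ab}(r)$. It is injective, so Proposition~\ref{prop:pbw} completes the proof.
\end{proof}

\begin{remark}\label{rem:one}
For $n=1$, the theorem holds after deleting $y$ and all relations that involve $y$ or the subscript $m$. The remaining relations are verified by the same computations. They show directly that $\fl$ is spanned by the symbols of the generators, and these are mapped to a basis of $\g$.
\end{remark}

\begin{remark}
The relation $z(u)=1$ does more than eliminate $\kappa(u)$. Put $g(u)=\prod_{i=1}^nh_i(u+n-i)$. In $\Y(\p_n)$, the series $g(u)/g(u+1)=\kappa(u)h_n(u)h_n(-u)$ is unchanged by $u\mapsto-u$. So $g(u)g(1-u)$ is unchanged by $u\mapsto u+1$, and it must equal $1$. Taking symbols, we find that the scalar matrices $\xi^{2r-1}\in\g'$ vanish in $\gr\Y(\p_n)$. The description in \cite{N24} of $\Y(\p_n)$ as a deformation of $\U(\g')$ therefore has to be adjusted for these central elements. This is why we proved Proposition~\ref{prop:pbw} directly and did not quote the PBW theorem of that paper.
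\end{remark}

\section{The Triangular Decomposition}\label{se:tri}

Let $\X^+$ be the subalgebra of $\X$ generated by $y$ and the $e_i^{(r)}$, where $1\leqslant i\leqslant n$. Let $\X^-$ be generated by the $f_i^{(r)}$, and $\X^0$ by the $h_i^{(r)}$ and the $\kappa^{(r)}$. Let $\Y^0$ be the quotient of $\X^0$ by the relation $z(u)=1$.

\begin{theorem}\label{thm:tri}
The algebra $\X^0$ is the polynomial algebra on its generators, and $\gr\X^\pm\cong\U(\fn^\pm[\xi]\oplus\g_\pm)$. Multiplication gives linear isomorphisms
$$\X^-\otimes\X^0\otimes\X^+\cong\X(\p_n),\qquad \X^-\otimes\Y^0\otimes\X^+\cong\Y(\p_n).$$
\end{theorem}
\begin{proof}
Let $\mathcal W$ be the set of coefficients of the series $A^+_{ab}(u)$, $a<b$, and $E_{cd}(u)$. Give the coefficient of $u^{-r}$ degree $r-1$. Let $\X'$ be the subalgebra generated by $\mathcal W$, filtered by the total degree of words in $\mathcal W$. We claim that the symbols of $\mathcal W$ in $\gr\X'$ span a Lie superalgebra. There are three kinds of brackets to consider.

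For two coefficients of $A^+$, the claim follows from \cite[Section 5]{BK05}: ordered monomials in these coefficients form a basis of the subalgebra that they generate, and their symbols form a PBW basis of $\U(\fn^+[\xi])$.

For $A^+$ and $E$, let $\Theta=G(u)[A(u),E_{cd}(v)]$. By \eqref{eq:cE}, the coefficient of $u^{-r}v^{-s}$ in an entry of $\Theta$ is a linear combination of coefficients of $E$ of degree at most $r+s-2$. Lemma~\ref{lem:der} gives
$$[A^+(u),E_{cd}(v)]=\bigl(A^+\Theta(A^+)^{-1}\bigr)_>A^+.$$
At $u^{-r}v^{-s}$, the right-hand side differs from $\Theta_>$ by words of degree at most $r+s-3$.

For two coefficients of $E$, use \eqref{eq:cE} and \eqref{eq:EE}. They express $E_1(u)E_2(v)+E_2(v)E_1(u)$ as a sum of terms quadratic in $E$, each with at least one factor $(u\pm v)^{-1}$. So its coefficient at $u^{-r}v^{-s}$ has degree at most $r+s-3$. This proves the claim.

By \eqref{eq:sym}, the linear relations \eqref{eq:xsym} for $x^+$ already hold in $\gr\X'$. So the Lie superalgebra just found is mapped isomorphically onto $\fn^+[\xi]\oplus\g_+\subset\gr\X$. By Proposition~\ref{prop:pbw}, the map $\gr\X'\to\gr\X$ is then injective, with image $\U(\fn^+[\xi]\oplus\g_+)$. By Lemma~\ref{lem:modules}, this image is generated by the symbols of $y$ and the $e_i^{(r)}$. Hence $\X'=\X^+$. For $\X^-$, repeat the argument with $A^-$ and $F$, using \eqref{eq:cF}, \eqref{eq:FF} and the matrix $M'$ of Lemma~\ref{lem:der}.

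The generators of $\X^0$ commute, and their symbols form a basis of the span of $\mathfrak c$ and the $x_{ii}(r)$. The PBW theorem for $\g$ now gives the assertions about $\X(\p_n)$. The assertion about $\Y(\p_n)$ follows, since the coefficients of $z(u)$ are central and lie in $\X^0$.
\end{proof}

We end by showing that the additional generator cannot be omitted.

\begin{proposition}\label{prop:needed}
In both $\X(\p_n)$ and $\Y(\p_n)$, the element $y$ lies outside the subalgebra generated by the coefficients of $\kappa(u)$ and of $h_i(u),e_i(u),f_i(u)$ for $1\leqslant i\leqslant n$.
\end{proposition}
\begin{proof}
Let $\X^{++}\subset\X^+$ be generated by the $e_i^{(r)}$ alone. By (D1)--(D3), the subalgebra in question is $\X^-\X^0\X^{++}$, or its image in $\Y(\p_n)$. The trivial representation shows that $\Y^0\ne0$. So by Theorem~\ref{thm:tri}, it is enough to prove that $y\notin\X^{++}$.

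Let $\X$ act on $V$ by $T(u)\mapsto R(u,\frac{1-n}2)$. Then $B_{ab}(u)$ acts as
$$-\frac{\sE_{-b,a}}{u-\frac12}+\frac{\sE_{-a,b}}{u+\frac12-n},$$
and $G_{ab}(u)$ acts on the odd part of $V$ as $\delta_{ab}-\sE_{-a,-b}/(u+\frac12)$. Hence $e_n(u)=\sum_pG_{np}(u)B_{pn}(u)$ acts as $\sE_{-n,n}$ times
$$-\frac1{u-\frac12}\Bigl(1-\frac1{u+\frac12}\Bigr)+\frac1{u+\frac12-n}\Bigl(1-\frac n{u+\frac12}\Bigr)=0.$$
The other generators of $\X^{++}$ are even, so $\X^{++}$ acts on $V$ by even operators. But $y$ acts as the nonzero odd operator $\sE_{-m,n}-\sE_{-n,m}$.
\end{proof}

\begin{thebibliography}{AMR06}
\bibitem[AMR06]{AMR06} D. Arnaudon, A. Molev and E. Ragoucy, On the $R$-matrix realization of Yangians and their representations, Ann. Henri Poincar\'e 7 (2006), 1269--1325.
\bibitem[BK05]{BK05} J. Brundan and A. Kleshchev, Parabolic presentations of the Yangian $Y(\gl_n)$, Comm. Math. Phys. 254 (2005), 191--220.
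\bibitem[CP01]{CP01} V. Chari and A. Pressley, Weyl modules for classical and quantum affine algebras, Represent. Theory 5 (2001), 191--223.
\bibitem[CW25]{CW25} Z. Chang and Y. Wang, A Drinfeld presentation of the queer super-Yangian, arXiv:2503.03181.
\bibitem[D88]{D88} V. Drinfeld, A new realization of Yangians and quantized affine algebras, Soviet Math. Dokl. 36 (1988), 212--216.
\bibitem[FT23]{FT23} R. Frassek and A. Tsymbaliuk, Orthosymplectic Yangians, arXiv:2311.18818.
\bibitem[G07]{G07} L. Gow, Gauss decomposition of the Yangian $Y(\gl_{m|n})$, Comm. Math. Phys. 276 (2007), 799--825.
\bibitem[GLP02]{GLP02} P. Grozman, D. Leites and E. Poletaeva, Defining relations for classical Lie superalgebras without Cartan matrices, arXiv:math/0202152.
\bibitem[JLM18]{JLM18} N. Jing, M. Liu and A. Molev, Isomorphism between the $R$-matrix and Drinfeld presentations of Yangian in types $B$, $C$ and $D$, Comm. Math. Phys. 361 (2018), 827--872.
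\bibitem[L93]{L93} S. Levendorskii, On generators and defining relations of Yangians, J. Geom. Phys. 12 (1993), 1--11.
\bibitem[Lu26]{Lu26} K. Lu, Twisted super Yangians of quasi-split type A, arXiv:2607.16594.
\bibitem[LWZ23]{LWZ23} K. Lu, W. Wang and W. Zhang, A Drinfeld type presentation of twisted Yangians, arXiv:2308.12254.
\bibitem[M07]{M07} A. Molev, Yangians and Classical Lie Algebras, Math. Surveys Monogr. 143, Amer. Math. Soc., 2007.
\bibitem[M21]{M21} A. Molev, A Drinfeld-type presentation of the orthosymplectic Yangians, arXiv:2112.10419.
\bibitem[MR23]{MR23} A. Molev and E. Ragoucy, Gaussian generators for the Yangian associated with the Lie superalgebra $\mathfrak{osp}(1|2m)$, arXiv:2302.00977.
\bibitem[N92]{N92} M. Nazarov, Yangians of the ``strange'' Lie superalgebras, in: Quantum Groups, Lecture Notes in Math. 1510, Springer, 1992, 90--97.
\bibitem[N99]{N99} M. Nazarov, Yangian of the queer Lie superalgebra, Comm. Math. Phys. 208 (1999), 195--223.
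\bibitem[N24]{N24} M. Nazarov, Yangian of the periplectic Lie superalgebra, arXiv:2402.18501.
\bibitem[S07]{S07} V. Stukopin, Yangian of the strange Lie superalgebra of $Q_{n-1}$ type, Drinfel'd approach, arXiv:0705.3250.
\end{thebibliography}

\end{document}
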